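\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{amsrefs}

\title{A subrepresentation approach to the~$q$-deformation~of~$\mathrm{SL}(2,\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\I}{\mathrm{I}}

\begin{document}

\begin{abstract}
We give a short proof of Gaudillot-Estrada's classification of the simple modules over the $q$-deformed Hecke algebra of $\mathrm{SL}(2,\mathbb{R})$, and of his description of their classical limit. A simple module is finitely generated over the polynomial ring in one generator $Z$, and $Z$ cannot act surjectively on it. This embeds the module directly into a principal series. The action on the principal series is found by applying a single linear form, and the classical limit follows by analytic continuation of the resulting matrices.
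\end{abstract}

\maketitle

\section*{Introduction}

There are two classical ways to locate a simple Harish-Chandra module $V$ of a real semisimple group within the principal series. One can analyze its $K$-types and recognize it as a subquotient. One can also prove that $V\neq\mathfrak{n}V$, and then Frobenius reciprocity exhibits $V$ as a submodule.

For $q\in\mathbb{R}_+^*\setminus\{1\}$, De Commer \cite{DCquantisation} has constructed deformations $U_q(\g)$ and $R_q(\g,K)$ of the enveloping algebra and of the Hecke algebra of such a group. In the case of $\mathrm{SL}(2,\mathbb{R})$, Gaudillot-Estrada \cite{GE} defined principal series modules $\Ind_q(\varepsilon,\lambda)$, where $\varepsilon=\pm1$ and $\lambda\in\C^\times$, and classified the simple $R_q(\g,K)$-modules by the first method. Our purpose is to show that the second method gives a shorter proof, in which every computation can be printed. Writing $\Z^\varepsilon=\{n\in\Z:(-1)^n=\varepsilon\}$, we state his result as follows.

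\begin{theoremA}
Let $q\in\mathbb{R}_+^*\setminus\{1\}$ and $\varepsilon,\sigma\in\{-1,1\}$.
\begin{enumerate}[label=(\roman*)]
\item $\Ind_q(\varepsilon,\lambda)$ is simple if and only if $\lambda\notin\{\pm q^n:n\in\Z^{-\varepsilon}\}$. It is then isomorphic to $\Ind_q(\varepsilon,\lambda^{-1})$.
\item Let $n\in\Z^{-\varepsilon}$ be positive. There are exactly two simple submodules $D^+_{\sigma,n}$, $D^-_{\sigma,n}$ in $\Ind_q(\varepsilon,\sigma q^n)$, and exactly one simple submodule $Q_{\sigma,n}$ in $\Ind_q(\varepsilon,\sigma q^{-n})$. We have $\dim Q_{\sigma,n}=n$ and
\begin{gather*}
\Ind_q(\varepsilon,\sigma q^n)/(D^+_{\sigma,n}\oplus D^-_{\sigma,n})\cong Q_{\sigma,n},\\
\Ind_q(\varepsilon,\sigma q^{-n})/Q_{\sigma,n}\cong D^+_{\sigma,n}\oplus D^-_{\sigma,n}.
\end{gather*}
\item $\Ind_q(-1,\sigma)=D^+_{\sigma,0}\oplus D^-_{\sigma,0}$, with simple and non-isomorphic summands.
\item Each simple non-degenerate $R_q(\g,K)$-module embeds into one of the principal series modules.
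\item If $\mathrm{Hom}(\Ind_q(\varepsilon,\lambda),\Ind_q(\varepsilon',\lambda'))\neq0$, then $\varepsilon'=\varepsilon$ and $\lambda'=\lambda^{\pm1}$.
\end{enumerate}
\end{theoremA}

The indices in (ii) and (iii) are those of \cite{GE}*{Theorems 6.10 and 6.11}; they are misprinted in the introduction of that paper.

The other main result of \cite{GE} concerns the limit $q\to1$. It involves the ring $\A$ of complex-valued analytic functions on $\mathbb{R}_+^*$, its fraction field $\F$, and algebras $U_\A(\g)\subset U_\F(\g)$ which are recalled in Section 5.

\begin{theoremB}
Let $\varepsilon=\pm1$ and $\lambda\in\C$, and let $\I(\varepsilon,\lambda)$ be the classical principal series $(\g,K)$-module. There is a $U_\A(\g)$-module $\I_\A(\varepsilon,\lambda)$, free over $\A$, such that $\I_\F(\varepsilon,\lambda)=\F\otimes_\A\I_\A(\varepsilon,\lambda)$ is an integral $U_\F(\g)$-module and the following holds.
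\begin{enumerate}[label=(\arabic*)]
\item $\I_\A(\varepsilon,\lambda)$ specializes to $\Ind_q(\varepsilon,q^\lambda)$ at each $q\neq1$, and to $\I(\varepsilon,\lambda)$ at $q=1$.
\item If $|\Im\lambda|\,|\log q|<\pi$, then intersecting with $\I_\A(\varepsilon,\lambda)$ and specializing at $q$ is a bijection from the submodules of $\I_\F(\varepsilon,\lambda)$ to those of the specialization.
\end{enumerate}
\end{theoremB}

Our proofs differ from the original ones in three places.
\begin{itemize}
\item Statement (iv) is proved directly, by linear algebra over $\C[Z]$. In \cite{GE} it comes last, after quadratic identities between transition operators, an admissibility theorem, the construction of universal basic modules, a subquotient theorem, and statements (i)--(iii). Apart from the fact that even and odd weights do not mix, our proof of (iv) needs no information on the $K$-types of a simple module.
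\item The action on $\Ind_q(\varepsilon,\lambda)$ is obtained by evaluating at the unit. This replaces the compact picture over the module coalgebra $\mathcal{O}_q(K)$ and the computation with matrix coefficients.
\item Theorem B is deduced from the complex case by analytic continuation. We need neither induction over $\F$ nor the PBW theorem over general rings \cite{GE}*{Theorem 4.2}.
\end{itemize}
Only definitions are taken from \cite{GE}. The facts that we quote about the deformation belong to the construction of the algebras, and are listed in Section 1.

\subsection*{Related works}
The algebra $U_q(\g)$, its Casimir element and the transition operators are due to De Commer and Dzokou Talla \cite{DCDTsl2R}, who used them to classify the irreducible $\ast$-representations. In Section 2 we reprove the few properties of these elements that we need. Unitary induction in this setting is studied in \cite{DCinduction}. Reading submodules and intertwiners off the transition coefficients is Bargmann's method \cite{Bargmann}, and at that step we argue as in \cite{GE}*{\S6}.

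The plan of our proof of (iv) comes from the classical subrepresentation theorem of Casselman \cite{Casselman}. Finite generation over $U(\mathfrak{n})$ goes back to Casselman and Osborne \cite{CasselmanOsborne}, and algebraic proofs of $V\neq\mathfrak{n}V$ can be found in \cite{StaffordWallach} and \cite{Wallach}*{\S\S3.7--3.8}. Evaluation at the unit is likewise the usual tool for classical induced modules. That $Z$ should play the role of $\mathfrak{n}$ was observed in \cite{GE}*{\S3}. Our contribution is to carry out this plan for the deformed algebra.

\subsection*{Structure of the paper}
Section 1 fixes the definitions. Section 2 contains the computations in $U_q(\g)$, which are applied to the induced modules in Section 3. Theorem A is proved in Section 4 and Theorem B in Section 5.

\section{The deformed convolution algebras}

This section describes the objects appearing in Theorem A. Until Section 5 we work over $\C$, with $q\in\mathbb{R}_+^*\setminus\{1\}$ fixed. We put $\g=\mathfrak{sl}(2,\mathbb{R})$, $K=\mathrm{SO}(2)$ and
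$$\delta=q-q^{-1},\qquad [n]=(q^n-q^{-n})/\delta\quad(n\in\Z).$$
The numbers $[n]$ are pairwise distinct.

\subsection*{The quantized enveloping algebra}
In the normalization of \cite{GE}, the algebra $U_q(\g)$ of \cite{DCDTsl2R}*{\S2} has generators $X,Y,Z,\theta$ and relations
\begin{gather}
XZ=q^2ZX,\quad YZ=q^{-2}ZY,\quad XY=1-q^2Z^2,\quad YX=1-q^{-2}Z^2,\label{sphere}\\
\begin{gathered}
\theta X=q^2X\theta-q[2]Z,\qquad \theta Y=q^{-2}Y\theta+q^{-1}[2]Z,\\
\theta Z=Z\theta+Y-X.
\end{gathered}\label{exchange}
\end{gather}
The subalgebra $B$ generated by $X,Y,Z$ is the Podle\'s sphere, with defining relations (\ref{sphere}). It deforms $U(\mathfrak{a}\oplus\mathfrak{n})$. Multiplication $B\otimes\C[\theta]\to U_q(\g)$ is bijective \cite{DCDTsl2R}*{Lemma 1.4}.

For a $U_q(\g)$-module $V$, let $V_n=\ker(\theta-[n])$. We call $n$ a weight of $V$ if $V_n\neq0$, and we call $V$ integral if $V=\bigoplus_{n\in\Z}V_n$.

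\subsection*{The Hecke algebra}
The construction of \cite{DCquantisation}*{\S3} completes $\C[\theta]$ to a product $\prod_{n\in\Z}\C e_n$, where the $e_n$ are orthogonal idempotents and $\theta=\sum_n[n]e_n$. It provides a unital algebra $\mathcal{O}'_q(G)$ containing both this product and $U_q(\g)$. The Hecke algebra $R=R_q(\g,K)$ is the two-sided ideal of $\mathcal{O}'_q(G)$ generated by the $e_n$, and multiplication gives linear isomorphisms
\begin{equation}\label{free}
B\otimes\mathrm{span}(e_n:n\in\Z)\;\cong\;R\;\cong\;\mathrm{span}(e_n:n\in\Z)\otimes B.
\end{equation}

An $R$-module $V$ is non-degenerate if $RV=V$. Finite sums of the $e_n$ are local units of $R$ by (\ref{free}), so the rule $a(rv)=(ar)v$ extends the action on such a module to $\mathcal{O}'_q(G)$. In particular $V$ is an integral $U_q(\g)$-module, with $V_n=e_nV$. Since $R$ is spanned by the products $be_n$ with $b\in B$, submodules and morphisms are the same over $R$ as over $U_q(\g)$.

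\begin{remark}\label{spectrum}
The completion of $\C[\theta]$ has the above form because $\theta$ is diagonalizable, with eigenvalues $[n]$, on the tensor powers of the standard module $\C^2$ of $U_q(\mathfrak{su}(2))$. This is due to Koornwinder \cite{Koo}*{Theorem 4.3} for $q<1$. A known device (compare \cite{KVdJ}) proves it for any $q$, and over $\F$ as well. One has $\Delta(\theta)=\theta\otimes1+k\otimes\theta$, where $\theta$ and $k$ act on $\C^2$ by $\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$ and $\mathrm{diag}(q,q^{-1})$. If $\theta w=[n]w$, then $\theta$ acts on $\C^2\otimes w$ by $\theta+[n]k$. This matrix has trace $[n+1]+[n-1]$ and determinant $[n]^2-1=[n+1][n-1]$, so its eigenvalues are $[n\pm1]$. One concludes by induction.
\end{remark}

\subsection*{The principal series}
Let $s=\sum_n(-1)^ne_n$. The algebra $R_q(\mathfrak{p},M)$ of \cite{GE} is generated by $B$ and $s$. For $\lambda\in\C^\times$, let $\chi_\lambda$ be the character of $B$ given by
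$$\chi_\lambda(X)=q\lambda,\qquad\chi_\lambda(Y)=(q\lambda)^{-1},\qquad\chi_\lambda(Z)=0.$$
The factor $q$ is the $\rho$-shift. For characters, \cite{GE}*{Definition 6.3} reads as follows.

\begin{definition}\label{defInd}
$\Ind_q(\varepsilon,\lambda)$ is the space of linear forms $f$ on $R$ which vanish on $Re_n$ for all but finitely many $n$ and satisfy
$$f(br)=\chi_\lambda(b)f(r),\qquad f(sr)=\varepsilon f(r)\qquad(b\in B,\ r\in R).$$
The action is $(af)(r)=f(ra)$.
\end{definition}

\section{The Casimir element and the transition operators}

We now make the only computations in $U_q(\g)$ that Theorem A requires. Following \cite{DCDTsl2R}, put
\begin{equation}\label{casimir}
\Omega=q^{-1}X+qY+\delta Z\theta=qX+q^{-1}Y+\delta\,\theta Z.
\end{equation}
The two expressions agree by the last relation of (\ref{exchange}). For $n\in\Z$, put also
\begin{equation}\label{defT}
\begin{pmatrix}T_n^+\\T_n^-\\T_n\end{pmatrix}=M_n\begin{pmatrix}X\\Y\\Z\end{pmatrix},\qquad
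M_n=\begin{pmatrix}q^n&-q^{-n}&-[2]\\q^{-n}&-q^n&[2]\\q^{-1}&q&q^n-q^{-n}\end{pmatrix}.
\end{equation}

\begin{lemma}\label{ladder}
Let $V$ be a $U_q(\g)$-module.
\begin{enumerate}[label=(\alph*)]
\item $\Omega$ is central, and it acts on $V_n$ as $T_n$.
\item $T_n^\pm V_n\subset V_{n\pm2}$.
\item $\det M_n=-(q^n+q^{-n})\big((q^n-q^{-n})^2+[2]^2\big)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Using one expression of (\ref{casimir}) on each side, we get from (\ref{sphere}) and (\ref{exchange})
\begin{align*}
Z\Omega&=qZX+q^{-1}ZY+\delta Z\theta Z=q^{-1}XZ+qYZ+\delta Z\theta Z=\Omega Z,\\
\theta\Omega&=q^{-1}\theta X+q\theta Y+\delta\,\theta Z\theta=qX\theta+q^{-1}Y\theta+\delta\,\theta Z\theta=\Omega\theta.
\end{align*}
So $\Omega$ commutes with $\theta Z-Z\theta=Y-X$ and with $\Omega-\delta Z\theta=q^{-1}X+qY$, hence with $X$ and $Y$. The second claim holds because $\delta[n]=q^n-q^{-n}$.

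(b) For $v\in V_n$, the relations (\ref{exchange}) give
\begin{align*}
\theta T_n^+v={}&\big(q^{n+2}[n]+[2]\big)Xv-\big(q^{-n-2}[n]+[2]\big)Yv\\
&-[2]\big([n]+q^{n+1}+q^{-n-1}\big)Zv.
\end{align*}
The three parentheses equal $q^n[n+2]$, $q^{-n}[n+2]$ and $[n+2]$, so $\theta T_n^+v=[n+2]T_n^+v$. The automorphism $(X,Y,Z,\theta)\mapsto(X,Y,-Z,-\theta)$ reverses the weights and sends $T^+_{-n}$ to $T_n^-$, which gives the other sign.

(c) Add the first row to the second, then the second column to the first, and expand along the second row.
\end{proof}

Thus, on $V_n$, each of $X,Y,Z$ is a linear combination of $T_n^+$, $T_n^-$ and $\Omega$, with coefficients independent of $V$. In particular \emph{$B$ preserves the parity of weights}.

\section{Parabolically induced modules}

Here we determine the action on $\Ind_q(\varepsilon,\lambda)$ and the maps into it. For $m\in\Z$, let
$$c_m=c_m(\lambda)=\lambda q^m-\lambda^{-1}q^{-m}.$$

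\begin{proposition}\label{action}
The module $\Ind_q(\varepsilon,\lambda)$ has a basis $(\zeta_n)_{n\in\Z^\varepsilon}$ such that
$$\theta\zeta_n=[n]\zeta_n,\qquad T_n^\pm\zeta_n=c_{1\pm n}\,\zeta_{n\pm2},\qquad\Omega\zeta_n=(\lambda+\lambda^{-1})\zeta_n.$$
\end{proposition}

\begin{proof}
By (\ref{free}), $R=\bigoplus_nBe_n$ is a free $B$-module. Let $\zeta_n$ be the form which sends $be_n$ to $\chi_\lambda(b)$ and vanishes on $Be_m$ for $m\neq n$. It has weight $n$, and the $\zeta_n$ are a basis of the forms satisfying the conditions of Definition \ref{defInd} other than the one on $s$. As $B$ preserves parity in the left module $R$, we have $sbe_n=(-1)^nbe_n$. The condition on $s$ therefore selects the indices $n\in\Z^\varepsilon$.

Consider the evaluation at the unit, $\ell(f)=\sum_mf(e_m)$. Then $\ell(\zeta_n)=1$ and
$$\ell(b\zeta_n)=\sum_m\zeta_n(e_mbe_n)=\zeta_n(be_n)=\chi_\lambda(b)\qquad(b\in B).$$
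By Lemma \ref{ladder}, $T_n^\pm\zeta_n$ is a multiple of $\zeta_{n\pm2}$, and $\Omega\zeta_n=T_n\zeta_n$ is a multiple of $\zeta_n$. Applying $\ell$ shows that the factors are $\chi_\lambda(T_n^\pm)=c_{1\pm n}$ and $\chi_\lambda(T_n)=\lambda+\lambda^{-1}$.
\end{proof}

We shall need one half of Frobenius reciprocity.

\begin{lemma}\label{frobenius}
Let $V$ be a non-degenerate $R$-module with weights in $\Z^\varepsilon$. If there is a non-zero linear form $\ell$ on $V$ with $\ell\circ b=\chi_\lambda(b)\ell$ for all $b\in B$, then there is a non-zero morphism $V\to\Ind_q(\varepsilon,\lambda)$.
\end{lemma}

\begin{proof}
Send $v$ to the form $r\mapsto\ell(rv)$. This form satisfies Definition \ref{defInd}, since $s$ acts on $V$ as $\varepsilon$ and almost all $e_n$ annihilate $v$. The map is $R$-linear, and it is non-zero because $RV=V$.
\end{proof}

\section{Classification of the simple modules}

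We prove Theorem A, starting with statement (iv).

\subsection*{The subrepresentation theorem}
The key point is the analogue of $V\neq\mathfrak{n}V$.

\begin{theorem}\label{jacquet}
If $V$ is a simple integral $U_q(\g)$-module, then $V/ZV$ is finite dimensional and non-zero.
\end{theorem}

\begin{proof}
An endomorphism of a simple module over a complex algebra of countable dimension is a scalar \cite{Wallach}*{\S0.5}. Hence $\Omega$ acts on $V$ as some $\omega\in\C$. Take a non-zero $v\in V_n$. Then $V=B\,\C[\theta]v=Bv$ and
$$q^{-1}Xv+qYv=(\omega-\delta[n]Z)v.$$
Let $W$ be the $\C[Z]$-module generated by $v$, $Xv$ and $Yv$. By (\ref{sphere}), $X$ and $Y$ normalize $\C[Z]$, and $XY,YX\in\C[Z]$. Applying $X$ and $Y$ to the displayed equation therefore gives $X^2v,Y^2v\in W$. So $W$ is stable under $B$, and $V=W$ is finitely generated over $\C[Z]$. In particular $\dim V/ZV<\infty$.

Suppose that $ZV=V$. The finitely generated $\C[Z]$-module $V$ then has no free summand, so $V$ is finite dimensional and $Z$ is invertible on it. Choose a maximal string $\mu,q^2\mu,\dots,q^{2j}\mu$ of eigenvalues of $Z$, with $j\geq0$. Since $X$ and $Y$ multiply the eigenvalues of $Z$ by $q^{-2}$ and $q^2$ respectively, $X$ annihilates the first eigenspace of the string and $Y$ the last one. The formulas for $YX$ and $XY$ give
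$$q^{-2}\mu^2=1=q^{4j+2}\mu^2.$$
Thus $q^{4j+4}=1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem A (iv)]
Let $V$ be simple and non-degenerate. Its even and odd parts are submodules, so its weights lie in a single $\Z^\varepsilon$. By (\ref{sphere}), $B$ acts on $V/ZV$, with $Z=0$ and $Y=X^{-1}$. By Theorem \ref{jacquet}, the transpose of $X$ has an eigenvector $\ell\in(V/ZV)^*$. Write its eigenvalue as $q\lambda$, with $\lambda\in\C^\times$. Then $\ell\circ b=\chi_\lambda(b)\ell$ for all $b\in B$. Lemma \ref{frobenius} provides a non-zero morphism $V\to\Ind_q(\varepsilon,\lambda)$, which is injective since $V$ is simple.
\end{proof}

\subsection*{Submodules and intertwiners}
We picture Proposition \ref{action} as a chain with vertices $\Z^\varepsilon$, in which neighbors are joined by two labeled arrows:
\begin{equation}\label{chain}
\zeta_{m-1}\ \underset{c_{-m}}{\overset{c_m}{\rightleftarrows}}\ \zeta_{m+1}\qquad(m\in\Z^{-\varepsilon}).
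\end{equation}
A subspace stable under $\theta$ is spanned by some of the $\zeta_n$. By Lemma \ref{ladder}, \emph{the submodules are exactly the spans of the sets of vertices which no non-zero arrow leaves}.

Call a block a maximal set $S$ of consecutive vertices between which no arrow vanishes. The vertices reachable from $S$ span a submodule, and so do those among them that are not in $S$. The quotient $L_S(\lambda)$ is a simple module with basis $(\zeta_n)_{n\in S}$.

\begin{lemma}\label{blocks}
The modules $\Ind_q(\varepsilon,\lambda)$ and $\Ind_q(\varepsilon,\lambda^{-1})$ have the same blocks, and $L_S(\lambda)\cong L_S(\lambda^{-1})$ for each block $S$.
\end{lemma}

\begin{proof}
We have $c_m(\lambda^{-1})=-c_{-m}(\lambda)$, which proves the first claim. A map $L_S(\lambda)\to L_S(\lambda^{-1})$ of the form $\zeta_n\mapsto a_n\zeta_n$ commutes with $\theta$ and $\Omega$. It respects both arrows of (\ref{chain}) if and only if
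$$c_m(\lambda)\,a_{m+1}=-c_{-m}(\lambda)\,a_{m-1}.$$
Inside a block both coefficients are non-zero, so this recursion has a solution with all $a_n\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem A (i), (ii), (iii) and (v)]
The label $c_m$ vanishes if and only if $\lambda=\pm q^{-m}$. The module is simple if and only if no arrow vanishes, and there is then a single block. With Lemma \ref{blocks}, this proves (i).

For $\lambda=\sigma q^{\pm n}$ with $n\in\Z^{-\varepsilon}$ positive, the blocks are
$$S_-=\{j\in\Z^\varepsilon:j<-n\},\quad S_0=\{j\in\Z^\varepsilon:|j|<n\},\quad S_+=\{j\in\Z^\varepsilon:j>n\},$$
and $S_0$ has $n$ elements. If $\lambda=\sigma q^n$, the vanishing arrows are the two that enter $S_0$. The simple submodules are then $D^\pm_{\sigma,n}=L_{S_\pm}(\sigma q^n)$, and the quotient by their sum is $L_{S_0}(\sigma q^n)$. If $\lambda=\sigma q^{-n}$, the vanishing arrows are the two that leave $S_0$. The only simple submodule is then $Q_{\sigma,n}=L_{S_0}(\sigma q^{-n})$, and the quotient is $L_{S_+}(\sigma q^{-n})\oplus L_{S_-}(\sigma q^{-n})$. Now (ii) follows from Lemma \ref{blocks}.

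For $(\varepsilon,\lambda)=(-1,\sigma)$, the vanishing arrows are the two between $\zeta_{-1}$ and $\zeta_1$. The positive and the negative vertices span simple submodules $D^\pm_{\sigma,0}$ with different weights, whence (iii).

Finally, a non-zero intertwiner forces a common weight and a common eigenvalue of $\Omega$. So $\varepsilon=\varepsilon'$ and $\lambda+\lambda^{-1}=\lambda'+\lambda'^{-1}$, which is (v).
\end{proof}

\begin{corollary}
Up to isomorphism and without repetition, the simple non-degenerate $R_q(\g,K)$-modules are the simple $\Ind_q(\varepsilon,\lambda)$ with $\lambda$ taken up to inversion, the $D^\pm_{\sigma,n}$ with $n\geq0$, and the $Q_{\sigma,n}$ with $n\geq1$.
\end{corollary}

\begin{proof}
The list is complete by Theorem A. Its members are distinguished by their weights together with the eigenvalue of $\Omega$.
\end{proof}

\section{The classical limit}

We now let $q$ vary. Let $\bq\in\A$ be the identity function. We regard $\delta$, $[n]$ and the entries of $M_n$ as elements of $\A$. The specialization of an $\A$-module $N$ at $q\in\mathbb{R}_+^*$ is $N|_q=N/(\bq-q)N$.

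\subsection*{The $\A$-form}
The $\F$-algebra $U_\F(\g)$ is presented by (\ref{sphere}) and (\ref{exchange}) with parameter $\bq$, and its integral modules are defined as before. Its $\A$-subalgebra $U_\A(\g)$ is generated by
$$\theta,\qquad x=(X-1)/\delta,\qquad y=(Y-1)/\delta,\qquad z=Z/\delta.$$
For $q\neq1$, sending generators to generators gives a surjection $\pi_q:U_q(\g)\to U_\A(\g)|_q$. Next, dividing the relations by powers of $\delta$ yields
\begin{gather*}
x+y=-\delta(xy+\bq^2z^2),\qquad \bq^{-1}xz-\bq zx=z,\\
\bq x\theta-\bq^{-1}\theta x=[2]z-\theta,\qquad\theta z-z\theta=y-x.
\end{gather*}
At $q=1$ these become $y=-x$, $[x,z]=z$, $[x,\theta]=2z-\theta$ and $[z,\theta]=2x$. If $(E,F,H)$ is the standard basis of $\g$, we thus have a surjection $\pi_1:U(\g)\to U_\A(\g)|_1$ from the complex enveloping algebra, with
$$H\mapsto2x,\qquad iE\mapsto z,\qquad i(E-F)\mapsto\theta.$$
Specialized modules are regarded as modules over $U_q(\g)$ or $U(\g)$ through these maps. We check in Proposition \ref{fibers} that the maps are bijective, but the proof of Theorem B does not use this.

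\subsection*{Specialization of the principal series}
Put $\kappa_\pm=H\mp i(E+F)$, so that $\pi_1(\kappa_\pm)=2x\mp2z\pm\theta$. The classical module $\I(\varepsilon,\lambda)$, induced from $H\mapsto\lambda+1$, has a basis $(\zeta_n)_{n\in\Z^\varepsilon}$ with
\begin{equation}\label{classical}
i(E-F)\zeta_n=n\zeta_n,\qquad\kappa_\pm\zeta_n=(\lambda+1\pm n)\zeta_{n\pm2};
\end{equation}
see \cite{Wallach}*{\S5.6}.

\begin{proof}[Proof of Theorem B]
Let $c_m=\bq^{\lambda+m}-\bq^{-\lambda-m}$. The determinant in Lemma \ref{ladder}(c) vanishes nowhere on $\mathbb{R}_+^*$, not even at $1$, so $M_n\in\mathrm{GL}_3(\A)$. On $\I_\A(\varepsilon,\lambda)=\bigoplus_{n\in\Z^\varepsilon}\A\zeta_n$ we can therefore define operators by
\begin{equation}\label{family}
\theta\zeta_n=[n]\zeta_n,\qquad
M_n\begin{pmatrix}X\zeta_n\\Y\zeta_n\\Z\zeta_n\end{pmatrix}=
\begin{pmatrix}c_{1+n}\,\zeta_{n+2}\\c_{1-n}\,\zeta_{n-2}\\(\bq^\lambda+\bq^{-\lambda})\zeta_n\end{pmatrix}.
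\end{equation}
At each $q\neq1$ they are the operators of $\Ind_q(\varepsilon,q^\lambda)$, by Proposition \ref{action}. The relations (\ref{sphere}) and (\ref{exchange}) amount to equalities between analytic matrix entries. They hold at every $q\neq1$, hence identically. So $\I_\F(\varepsilon,\lambda)$ is an integral $U_\F(\g)$-module.

At $q=1$ the last column in (\ref{family}) is $(0,0,2\zeta_n)$, and the solution of the system is $X\zeta_n=Y\zeta_n=\zeta_n$, $Z\zeta_n=0$. The only zero of $\delta$ is a simple one at $1$, so $x,y,z$ preserve $\I_\A(\varepsilon,\lambda)$. Moreover,
$$\delta^{-1}T_n^\pm=\bq^{\pm n}x-\bq^{\mp n}y\mp[2]z\pm[n]$$
specializes at $1$ to $2x\mp2z\pm n$, which acts on $\zeta_n$ as $\kappa_\pm$ does. Since $c_m/\delta$ takes the value $\lambda+m$ at $1$, we recover (\ref{classical}). This proves (1).

In $\I_\F(\varepsilon,\lambda)$ and in each specialization, the submodules are the spans of the sets of vertices of (\ref{chain}) which no non-zero arrow leaves. The labels are $c_m$ over $\F$, $2\sinh((\lambda+m)\log q)$ at $q\neq1$, and $\lambda+m$ at $q=1$. If $|\Im\lambda|\,|\log q|<\pi$, each of these vanishes exactly when $\lambda+m=0$. So the same sets of vertices occur on both sides. Intersecting with $\I_\A(\varepsilon,\lambda)$ and specializing sends the $\F$-span of a set of vertices to its $\C$-span, which proves (2).
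\end{proof}

\begin{remark}
Sections 2 and 3 apply unchanged over $\F$. Hence $\I_\F(\varepsilon,\lambda)$ is the module induced over $\F$ with parameter $(\varepsilon,\bq^\lambda)$, as in \cite{GE}*{\S8}.
\end{remark}

We end by recovering the identification of the fibers of $U_\A(\g)$.

\begin{proposition}\label{fibers}
For every $q\in\mathbb{R}_+^*$, the map $\pi_q$ is an isomorphism.
\end{proposition}

\begin{proof}
By Theorem B, $\ker\pi_1$ annihilates every $\I(\varepsilon,\lambda)$. It thus annihilates all finite dimensional simple $\g$-modules, and so all finite dimensional ones. These separate the elements of $U(\g)$ \cite{Dixmier}*{Theorem 2.5.7}, so $\ker\pi_1=0$.

The relations rewrite any word in $X,Y,Z,\theta$ as a combination of the monomials $Z^jX^k\theta^l$ and $Z^jY^{k+1}\theta^l$ ($j,k,l\geq0$), with Laurent polynomials in the parameter as coefficients. These monomials are independent in each $U_q(\g)\cong B\otimes\C[\theta]$, as one sees by mapping $B$ to the quantum torus $tZ=q^2Zt$ via $X\mapsto t$, $Y\mapsto t^{-1}(1-q^2Z^2)$. They are then independent in $U_\F(\g)$, because a linear relation there can be evaluated at every $q\neq1$ once denominators are cleared. Their $\A[\delta^{-1}]$-span is a ring containing $U_\A(\g)$. For $q\neq1$, evaluating coefficients at $q$ is a morphism from this ring to $U_q(\g)$, and it induces a left inverse of $\pi_q$.
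\end{proof}

\end{document}
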